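\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\S{\Sigma}
\def\n{\nabla}
\def\p{\partial}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Arnold's problem for convex hypersurfaces]{A logarithmic Gauss curvature flow and Arnold's problem for convex hypersurfaces}
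\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strictly convex hypersurfaces whose Gauss curvature is a prescribed function of position. We prove that every positive smooth function on a closed flat manifold $N$, and every smooth function greater than one on a closed hyperbolic three-manifold $N$, is the Gauss curvature of at least $\dim N+1$ strictly convex hyperspheres. If all solutions are non-degenerate, their number is at least the sum of the mod $2$ Betti numbers of $N$. The same bounds hold for capillary hypersurfaces with horizontally periodic curvature. The proof uses a logarithmic Gauss curvature flow, started from the critical dilations of spheres with all possible centers.
\end{abstract}
\maketitle

\section{Introduction}

A classical question, recorded as Problem~59 in Yau's list \cite{Yau}, asks which functions $f$ on Euclidean space are the curvature of a closed hypersurface. For the Gauss curvature $K$ of a strictly convex hypersurface $\S$, this is the equation
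\begin{equation}\label{main-eq}
 K(X)=f(X),\qquad X\in\S .
\end{equation}
Some hypothesis on $f$ is needed. If $\wh\S$ is the enclosed body and $\nu$ is the outward unit normal, a solution satisfies $\int_{\wh\S}Df=\int_\S K\nu=0$, so $f$ cannot be strictly monotone in a fixed direction. Under barrier conditions, \eqref{main-eq} was solved by Oliker \cite{Ol84}, Caffarelli, Nirenberg and Spruck \cite{CNS}, and Tso \cite{Tso91}; its variational structure appears in \cite{Ol86}. Wang \cite{Wang} combined a Gauss curvature flow with the mountain pass lemma to find unstable solutions, and treated functions with a positive limit at infinity.

Another natural hypothesis is that $f$ is defined on a closed manifold $N$. For curves this is Arnold's problem \cite{Arnold}, which asks whether there are at least as many closed contractible curves of prescribed positive geodesic curvature as a function on $N$ must have critical points. On a flat two-torus, the theorem of Conley and Zehnder \cite{CZ} gives three such curves, and four in the non-degenerate case; see \cite{Ginzburg}, and \cite{Schneider} for hyperbolic surfaces. In higher dimensions, Rosenberg and Smith \cite{RS} developed a degree theory and showed, under suitable curvature assumptions, that the algebraic number of hyperspheres of prescribed curvature is $-\chi(N)$. This gives no solution when $\chi(N)=0$, as happens for all flat manifolds and all three-manifolds. For this reason Smith \cite{Smith} proposed to look for Morse theoretic bounds. For the mean curvature on a flat $(n+1)$-torus, he announced the bound $2^{n+1}$ for generic $f$ with $|D^2f|<(3-2\sqrt2)\min f^3$, and he suggested an analogue in compact hyperbolic manifolds. For the Gauss curvature of hypersurfaces of dimension $n\geq2$, we are not aware of an earlier bound of this kind for general $f$.

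In this paper, we prove the bounds of Arnold's problem for the Gauss curvature in all closed flat manifolds and all closed hyperbolic three-manifolds. No barrier, smallness or pinching condition is imposed. Our tool is the flow
\begin{equation}\label{flow}
 \p_tX=-\Big(\log\frac{K}{f(X)}\Big)\nu .
\end{equation}
When $f$ depends on the normal, Chou and Wang \cite{CW} showed that a critical dilation of the initial hypersurface separates shrinking from expanding solutions and leads to a solution of the Minkowski problem. Mei and Weng \cite{MW} recently carried this out for capillary hypersurfaces. They bound the sum of the principal radii by one maximum principle, with a test function that is centered at a moving point and corrected at the boundary, so that the bound does not depend on the position. A radius inequality and Tso's quotient then give uniform parabolicity at the critical scale. We follow their scheme.

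Dependence on the position creates two difficulties. First, it produces terms quadratic in the principal radii, both in the interior and on the boundary, and the subquadratic estimate of \cite{CW,MW} is no longer available. We use a logarithmic test function and control the outer radius by the dissipation of energy. Second, the drift of the solution cannot be removed by a translation. We therefore consider the critical dilations for all centers at once, and show that they carry the topology of $N$.

To state the results, let $n\geq2$. A \textit{strictly convex hypersphere} in a flat or hyperbolic manifold $N$ is the projection of a smooth closed hypersurface with positive principal curvatures in the universal cover. Two of them are identified if their lifts differ by a deck transformation. Throughout, $K$ is the product of the principal curvatures. A solution of \eqref{main-eq} is \textit{non-degenerate} if the linearization of $K-f$ at it has trivial kernel. We write $b(N)\coloneqq\sum_j\dim H_j(N;\ZZ_2)$.

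\begin{thm}\label{thm-main}
Let $N$ be a closed connected Riemannian manifold of dimension $n+1$, and let $f\in C^\infty(N)$. Assume that either
\begin{enumerate}
\item[(a)] $N$ is flat and $f>0$, or
\item[(b)] $n=2$, $N$ has constant sectional curvature $-1$, and $f>1$.
\end{enumerate}
Then $N$ contains at least $n+2$ strictly convex hyperspheres with $K=f$. If all such hyperspheres are non-degenerate, there are at least $b(N)$ of them.
\end{thm}

In (b), the condition $f>1$ cannot be replaced by $f\geq1$, since every closed surface in $\HH^3$ has a point where $K>1$. For Yau's problem we obtain the following consequence.

\begin{cor}
Every positive smooth function on $\RR^{n+1}$ that is periodic under a lattice of full rank is the Gauss curvature of at least $n+2$ closed strictly convex hypersurfaces, no two of which differ by a lattice translation. If all solutions are non-degenerate, there are at least $2^{n+1}$, and this bound is sharp.
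\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-main} to the torus, for which $b(N)=2^{n+1}$. Sharpness is shown in Remark~\ref{rem-sharp}.
\end{proof}

The method also applies in the half-space $\overline{\RR^{n+1}_+}=\{x_{n+1}\geq0\}$. A compact hypersurface in it is \textit{capillary} with contact angle $\theta$ if it meets $\p\RR^{n+1}_+$ exactly along its boundary and $\<\nu,E_{n+1}\>=\cos\theta$ there. Here $E_{n+1}$ is the last coordinate vector. In this setting, non-degeneracy refers to variations that preserve the boundary conditions.

\begin{thm}\label{thm-cap}
Let $\theta\in(0,\pi/2)$, and let $N=\RR^n/G$ be a closed flat manifold, where $G$ acts on $\overline{\RR^{n+1}_+}$ through the first $n$ coordinates. Let $f$ be a smooth $G$-invariant function on $\overline{\RR^{n+1}_+}$ with $0<\inf f\leq\sup f<\infty$. Then, modulo $G$, there are at least $n+1$ strictly convex capillary hypersurfaces with contact angle $\theta$ and $K=f$. If all of them are non-degenerate, there are at least $b(N)$.
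\end{thm}

We now describe the proof. Start the flow from the sphere, or cap, with center $p$ and radius $\tau$, and let $\Gamma$ be the boundary of the set of $(p,\tau)$ for which the solution becomes extinct. The solutions starting from $\Gamma$ are global and have non-negative energy. Since $\Gamma$ separates small radii from large ones, every equivariant continuous map from $\Gamma$ to the space of centers is onto. If \eqref{main-eq} had too few solutions, the flow would produce such a map with image in a countable union of lower dimensional simplices. This is a Lusternik--Schnirelmann argument in the spirit of \cite{CZ}. The bound $b(N)$ follows by using the flow as the deformation in the usual proof of the Morse inequalities \cite{Chang}.

\medskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:pre} contains the monotonicity formula, the barriers and the radius estimates in the Euclidean settings, and Section~\ref{sec:est} contains the curvature estimates. Section~\ref{sec:hyp} extends these results to $\HH^3$. In Section~\ref{sec:crit}, we study the critical dilations. Theorems~\ref{thm-main} and \ref{thm-cap} are proved in Section~\ref{sec:mult}.

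\section{Preliminaries}\label{sec:pre}

In this section and the next, we treat Theorem~\ref{thm-main}(a) and Theorem~\ref{thm-cap} together, with the notation
\[
\begin{array}{llll}
\text{closed case:}&\Omega=\SS^n,&E=\RR^{n+1},&\ell=1,\\[2pt]
\text{capillary case:}&\Omega=\{\nu\in\SS^n:\nu_{n+1}\geq\cos\theta\},&E=\p\RR^{n+1}_+,&\ell=1-\cos\theta\,\nu_{n+1}.
\end{array}
\]
Statements about $\p\Omega$ are void in the closed case. We write $N=E/G$ and $d=\dim E$, and we regard $f$ as a $G$-invariant function. Put $m\coloneqq\inf f$, $M\coloneqq\sup f$ and $\psi\coloneqq\log f$. Each derivative of $\psi$ is bounded within any bounded distance of $E$. Constants $C$ depend only on $n,\theta,f,G$ and on the parameters indicated.

Let $\s$, $\n$ and $\mu$ be the round metric, its connection and the outward conormal of $\p\Omega$. Then $0<\ell\leq1$, $|\n\ell|\leq1$, and
\begin{equation}\label{ell}
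 \n^2\ell+\ell\s=\s\ \text{ in }\Omega,\qquad
 \n_\mu\ell=\cot\theta\,\ell,\quad E_{n+1}=\cos\theta\,\nu-\sin\theta\,\mu\ \text{ on }\p\Omega .
\end{equation}
Through $X=\n h+h\nu$, strictly convex closed or capillary hypersurfaces $\S$ correspond one-to-one to support functions $h$ on $\Omega$ with
\[
 A\coloneqq\n^2h+h\s>0\ \text{ in }\Omega,\qquad \n_\mu h=\cot\theta\,h\ \text{ on }\p\Omega ;
\]
see \cite[Section~2]{MWWX} for the capillary case. The eigenvalues $\lambda_i$ of $A$ are the principal radii, $K=1/\det A$, and inclusion of the enclosed bodies is equivalent to inequality of the support functions. Translation by $p\in E$ adds $\<p,\nu\>$ to $h$. We set
\[
 H\coloneqq\tr A,\qquad \T\coloneqq\tr A^{-1},
\]
and consider the flow
\begin{equation}\label{scalar}
 \begin{cases}
 \p_th=\ell F,\quad F\coloneqq\log\det A+\psi(X),&\text{in }\Omega\times[0,T),\\
 \n_\mu h=\cot\theta\,h,&\text{on }\p\Omega\times[0,T).
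 \end{cases}
\end{equation}
In the closed case this is \eqref{flow}, up to reparametrization.

Fix $\alpha\in(0,1)$. Let $\B$ be the closure in $C^{2,\alpha}(\Omega)$ of the smooth functions satisfying the boundary condition, and let $\P\coloneqq\{h\in\B:A>0\}$. We identify $h\in\P$ with its hypersurface. We use the standard local theory, which follows from the linear Schauder estimates and the implicit function theorem \cite{Lieberman,Lunardi}. Each $h_0\in\P$ generates a unique maximal solution, which is $C^{2+\alpha,1+\alpha/2}$ on compact time intervals and smooth for $t>0$. If it exists on $[0,T]$, then so do the solutions with nearby initial data, and they depend continuously on the data in this norm. For smooth $h_0$, using a larger exponent shows that $t\mapsto h(\cdot,t)\in\B$ is continuous at $t=0$. By density this holds for all $h_0\in\P$. Thus \eqref{scalar} is a continuous local semiflow on $\P$ which commutes with $G$. Let $\mathcal S\subset\P$ be the set of its stationary points, that is, of solutions of \eqref{main-eq}.

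\subsection{A monotonicity formula}
Define
\[
 \J(h)\coloneqq\int_\Omega h\,d\s-\int_{\wh\S}f\,dx .
\]
It is $G$-invariant, since $\int_\Omega\<p,\nu\>\,d\s=0$ for $p\in E$.

\begin{lem}\label{lem-mono}
Along the flow, $\frac{d}{dt}\J=-\D$ for $t>0$, where
\[
 \D\coloneqq\int_\Omega\ell\,(e^F-1)F\,d\s\geq0 .
\]
Moreover, $\D$ vanishes only on $\mathcal S$.
\end{lem}

\begin{proof}
A variation $v\in\B$ moves $\S$ with normal speed $v$, and the flat part of $\p\wh\S$ stays in $E$. The area element of $\S$ is $\det A\,d\s$. Hence
\begin{equation}\label{first-var}
 d\J(h)v=\int_\Omega\big(1-f(X)\det A\big)v\,d\s .
\end{equation}
Take $v=\ell F$ and use $f\det A=e^F$.
\end{proof}

\subsection{Comparison principle}
For $p\in E$ and $\tau>0$, let $B_\tau(p)$ be the body with support function $\tau\ell+\<p,\nu\>$. It is a ball or a solid spherical cap, and it lies in $\{|x-p|\leq\tau\}$.

\begin{lem}\label{lem-bar}
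There are $0<\tau_1\leq\tau_2$ such that every solution of the flow has the following properties, as long as it exists.
\begin{enumerate}
\item If $\wh\S_0\subset B_{R_0}(p)$, then $\wh\S_t\subset B_{R_1}(p)$ for $t\leq1$, where $R_1=R_1(R_0)$.
\item If $B_{2\rho}(p)\subset\wh\S_0$, then $B_\rho(p)\subset\wh\S_t$ for $t\leq\delta$, where $\delta=\delta(\rho)>0$.
\item If $\wh\S_0\subset B_\tau(p)$ with $\tau<\tau_1$, then the maximal time is finite.
\item If $B_{\tau_2}(p)\subset\wh\S_0$, then $B_{\tau_2}(p)\subset\wh\S_t$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau'=\log(M\tau^n)$ and $\omega\coloneqq(h-\tau\ell-\<p,\nu\>)/\ell$. By \eqref{ell}, the concavity of $\log\det$, and $f\leq M$,
\[
 \p_t\omega\leq\log\det A-\log\det(\tau\s)\leq\tau^{-1}\big(\Delta(\ell\omega)+n\ell\omega\big),\qquad \n_\mu\omega=0\ \text{ on }\p\Omega .
\]
The maximum principle shows that $\omega\leq0$ is preserved, so $B_{\tau(t)}(p)$ is an outer barrier. If $\tau'=\log(m\tau^n)$, then $\p_t\omega\geq A^{ij}(\n_{ij}(\ell\omega)+\ell\omega\delta_{ij})$, where $(A^{ij})=A^{-1}$, and we get an inner barrier. The four assertions follow from these two ordinary differential equations, with $\tau_1=M^{-1/n}$ and $\tau_2=m^{-1/n}$.
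\end{proof}

\subsection{Inner and outer radii}
Set
\[
 r\coloneqq\sup\{\tau:B_\tau(p)\subset\wh\S\text{ for some }p\in E\},\qquad
 R\coloneqq\inf\{\tau:\wh\S\subset B_\tau(p)\text{ for some }p\in E\},
\]
and let $\zeta(\S)\in E$ be the circumcenter of $\wh\S\cap E$. The maps $R$ and $\zeta$ are continuous on $\P$, $R$ is $G$-invariant, and $\zeta$ is $G$-equivariant. For $B_\tau(p)$ they equal $\tau$ and $p$.

\begin{lem}\label{lem-rad}
For every $h\in\P$, we have $R^2\leq Cr\max_\Omega H$.
\end{lem}

\begin{proof}
The closed case is \cite[Lemma~2.2]{CW}. The capillary case is \cite[Lemma~2.3]{MWW}, for which we give a short proof. Let $\Lambda=\max H$, and write the top point as $X_0=X(E_{n+1})=p+aE_{n+1}$ with $p\in E$. Then $a\leq\Lambda\theta$. Since $h\geq\<X_0,\nu\>\geq\<p,\nu\>+a\cos\theta\,\ell$, we have $r\geq a\cos\theta$. Integrating $A\leq\Lambda\s$ along geodesics from $E_{n+1}$ gives $h-\<X_0,\nu\>\leq\Lambda(1-\cos\varphi)$ at distance $\varphi\leq\theta$. So the horizontal part $x'$ of any $x\in\wh\S$ satisfies $|x'-p|\sin\varphi\leq a+\Lambda\varphi^2/2$. With $\varphi=\min\{\theta,\sqrt{a/\Lambda}\}$, we obtain $|x-p|\leq C\sqrt{a\Lambda}$, and the claim follows.
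\end{proof}

The second part of the next lemma is a stable form of the diameter estimate of Cheng and Yau \cite{CY}.

\begin{lem}\label{lem-energy}
\begin{enumerate}
\item If $R\leq1$, then $C^{-1}R-CR^{n+1}\leq\J\leq CR$. Moreover, $\J(B_\tau(p))\to-\infty$ as $\tau\to\infty$, uniformly in $p$.
\item There are $\delta_*,R_*>0$ such that $\D\leq\delta_*$ implies $R\leq R_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $p\in\wh\S\cap E$ and put $u=h-\<p,\nu\>$. Then $0\leq u\leq2R$, $|\n u|\leq2R$ and $\max u\geq R\min\ell$. Hence
\[
 c_0R\leq\int_\Omega u\,d\s=\int_\Omega h\,d\s\leq CR
\]
for some $c_0>0$. Together with $m\leq f\leq M$, this proves (1).

For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{elem}
 |e^x-1|\leq\eta+C_\eta(e^x-1)x\qquad\text{for all }x\in\RR .
\end{equation}
Thus $\int_\Omega|e^F-1|\,d\s\leq c_0/4$ if $\delta_*$ is small. In that case $|\S|=\int_\Omega e^F/f\,d\s\leq C$. The flat part of $\p\wh\S$ has area at most $|\S|$, so the isoperimetric inequality gives $\mathrm{Vol}(\wh\S)\leq C$. By the divergence theorem,
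\[
 (n+1)\mathrm{Vol}(\wh\S)=\int_\Omega u\det A\,d\s\geq\frac1M\int_\Omega ue^F\,d\s\geq\frac{c_0R}{2M}.
\]
This proves (2).
\end{proof}

\section{Curvature estimates}\label{sec:est}

The estimates in this section are local in time. They depend neither on the position nor on the initial curvature of the hypersurface.

\subsection{Evolution equations}
We work in local orthonormal frames $\{e_i\}$ on $\Omega$ and sum over repeated indices. The tensor $A_{ijk}=\n_kA_{ij}$ is totally symmetric. Derivatives of $\psi$ are evaluated at $X$. Set
\[
 \L\coloneqq\p_t-\ell A^{ij}\n_{ij}-\ell\<D\psi,\n\,\cdot\,\>,\qquad Q\coloneqq A^{ip}A^{jq}A_{ijk}A_{pqk}.
\]

\begin{prop}\label{prop-evo}
Along \eqref{scalar}, for $t>0$,
\begin{align}
 \L X&=F(\n\ell+\ell\nu)+n\ell\nu,\label{LX}\\
 \L H&=-\ell Q+2\<\n\ell,\n F\>-\ell H\T+nF+\ell\big(n^2+D^2\psi(Ae_i,Ae_i)-H\<D\psi,\nu\>\big).\label{LH}
\end{align}
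On $\p\Omega$, the conormal $e_n=\mu$ is an eigenvector of $A$. In a frame diagonalizing $A$,
\begin{equation}\label{Hmu}
 \n_\mu H=-\cot\theta\sum_{i<n}\frac{(\lambda_n-\lambda_i)^2}{\lambda_i}-\lambda_n^2\<D\psi,\mu\>.
\end{equation}
\end{prop}

\begin{proof}
We have $\n_iX=Ae_i$, $\n_{ij}X=A_{ijk}e_k-A_{ij}\nu$, and
\begin{equation}\label{gradF}
 F_k=A^{ij}A_{ijk}+\<D\psi,Ae_k\>.
\end{equation}
Inserting these in $\p_tX=\n(\ell F)+\ell F\nu$ gives \eqref{LX}. By \eqref{ell},
\[
 \p_tH=\Delta(\ell F)+n\ell F=\ell\Delta F+2\<\n\ell,\n F\>+nF .
\]
The commutation formula $\Delta A_{ij}=\n_{ij}H+nA_{ij}-H\delta_{ij}$ and the identity $\Delta X=\n H-H\nu$ yield
\[
 \Delta F=A^{ij}\n_{ij}H+n^2-H\T-Q+D^2\psi(Ae_i,Ae_i)+\<D\psi,\n H-H\nu\>.
\]
This proves \eqref{LH}.

For \eqref{Hmu} we argue as in \cite[Section~3.1]{MW}. Since $X_{n+1}=0$ on $\p\Omega$, tangential differentiation and \eqref{ell} give $A_{in}=0$ for $i<n$. The principal curvatures of $\p\Omega$ equal $\cot\theta$, so differentiating once more gives $A_{iin}=\cot\theta(\lambda_n-\lambda_i)$ for each $i<n$. Both $\ell F=\p_th$ and $\ell$ satisfy the Robin condition, hence $F_n=0$. By \eqref{gradF},
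\[
 A_{nnn}=-\lambda_n\sum_{i<n}\frac{A_{iin}}{\lambda_i}-\lambda_n^2\<D\psi,\mu\>.
\]
Adding these identities proves \eqref{Hmu}.
\end{proof}

\subsection{Principal curvature radii bound}
The test function below is of Pogorelov type. As in \cite{MW}, it is centered near the hypersurface and corrected at the boundary. Here the correction consists in lowering the center below the supporting hyperplane.

\begin{prop}\label{prop-H}
If a solution exists on $[0,T]$ with $T\leq1$ and $R(0)\leq R_0$, then $tH\leq C(R_0)$ on $\Omega\times[0,T]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-bar}(1), there is $p\in E$ with $|X-p|\leq R_1$ on $[0,T]$. Let $\Lambda$ bound $|D\psi|$ and $|D^2\psi|$ within distance $R_1$ of $E$. Put $q=p$ in the closed case, and
\[
 q\coloneqq p-\frac{R_1+1}{\sin\theta}E_{n+1}
\]
in the capillary case. Then $|X-q|\leq L$ for some $L=L(R_0)\geq1$. Consider
\[
 P\coloneqq\log(tH)+\beta\Phi,\qquad\Phi\coloneqq\tfrac12|X-q|^2,\qquad\beta\coloneqq\Lambda+2 .
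\]
On $\p\Omega$, \eqref{ell} gives $\<X-q,\mu\>\leq-1$, so $\n_\mu\Phi\leq-\lambda_n$. By \eqref{Hmu}, $\n_\mu\log H\leq\Lambda\lambda_n$. Thus $\n_\mu P<0$, and $P$ attains its maximum at an interior point with $t>0$. Since $\Phi$ is bounded, it suffices to bound $tH$ at that point. We may assume that $H\geq1$ and that $A$ is diagonal there.

Let $Z\coloneqq H^{-2}\sum_iH_i^2/\lambda_i$, so that $\L\log H=H^{-1}\L H+\ell Z$. We estimate $Z$ in two ways. The Cauchy--Schwarz inequality gives $H_i^2\leq H\sum_kA_{kki}^2/\lambda_k$, and hence $Z\leq Q/H$. The condition $\n P=0$ reads $H_i/H=-\beta\lambda_i\<X-q,e_i\>$, and hence $Z\leq\beta^2L^2H$. With $\eps\coloneqq(\beta L)^{-2}$, we obtain
\begin{equation}\label{Z}
 Z\leq(1-\eps)\frac QH+H .
\end{equation}
By \eqref{gradF}, $|\n F|\leq\sqrt{nQ}+\Lambda H$, and therefore
\begin{equation}\label{absorb}
 2\<\n\ell,\n F\>\leq\eps\ell Q+\frac{n}{\eps\ell}+2\Lambda H .
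\end{equation}
Combining \eqref{LH}, \eqref{Z} and \eqref{absorb}, the terms containing $Q$ cancel and
\[
 \L\log H\leq-\ell\T+\ell(\Lambda+1)H+C(1+|F|).
\]
By \eqref{LX}, $\L\Phi=\<X-q,\L X\>-\ell H\leq-\ell H+C(1+|F|)$. Consequently,
\begin{equation}\label{LP}
 0\leq\L P\leq\frac1t-\ell(\T+H)+C(1+|F|).
\end{equation}
Since $\T^{-n}\leq\det A\leq H^n$, we have $|F|\leq C+n\log(\T+H)$. So \eqref{LP} implies $\T+H\leq C(1+t^{-1})$, which completes the proof.
\end{proof}

\subsection{Upper bound for Gauss curvature}
We use Tso's quotient \cite{Tso85} in the form given in \cite[Section~3.3]{MW}.

\begin{prop}\label{prop-K}
In Proposition~\ref{prop-H}, assume also that $B_\rho(p)\subset\wh\S_t$ for all $t\in[0,T]$. Then $t\log K\leq C(R_0,\rho)$.
\end{prop}

\begin{proof}
Let $u=h-\<p,\nu\>$ and $2\eps_0\coloneqq\rho\min\ell$. Then $2\eps_0\leq u\leq C$ and $|\n u|\leq C$. From \eqref{scalar},
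\[
 \L(\p_th)=\ell\big(\T+\<D\psi,\nu\>\big)\p_th,\qquad
 \L u=\p_th-n\ell+\ell u\T-\ell\<D\psi,\n u\>.
\]
Put $W\coloneqq-\p_th/(u-\eps_0)$, and suppose that $tW$ has a positive maximum. On $\p\Omega$ we have $\n_\mu W=-\eps_0\cot\theta\,W/(u-\eps_0)$, so the maximum point is interior, and $t>0$ there. At this point the gradient terms in $\L\log(tW)$ cancel, and
\begin{equation}\label{tso}
 0\leq\frac1t+\frac{\L(\p_th)}{\p_th}-\frac{\L u}{u-\eps_0}\leq\frac1t+C(1+W)-C^{-1}\T .
\end{equation}
On the other hand, $-F\geq\eps_0W$, so
\[
 \T\geq nK^{1/n}=nf^{1/n}e^{-F/n}\geq C^{-1}W^2 .
\]
It follows that $tW\leq C$ everywhere. Since $\log K=\psi-F$, the assertion follows.
\end{proof}

\subsection{Regularity estimate}

\begin{prop}\label{prop-cpt}
Given $\rho,R_0,s>0$, there is a compact set $\mathcal K\subset\P$ with the following property. If a solution satisfies $\rho\leq R(t)\leq R_0$ on $[0,T]$, then $\S_t\in G\mathcal K$ for all $t\in[s,T]$.
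\end{prop}

\begin{proof}
We may assume $s\leq1$. Proposition~\ref{prop-H}, applied on intervals of length $s/2$, gives $H\leq C$ on $[s/2,T]$. By Lemma~\ref{lem-rad}, $r>2\rho_1$ on this interval, for a fixed $\rho_1>0$. Let $\delta=\min\{s/4,\delta(\rho_1)\}$. For $t\geq3s/4$, Lemma~\ref{lem-bar}(2) provides a body $B_{\rho_1}(p)$ which is enclosed during $[t-\delta,t]$. Proposition~\ref{prop-K} then bounds $K$ at time $t$. Hence
\[
 C^{-1}\s\leq A\leq C\s,\qquad|\p_th|\leq C\qquad\text{on }[3s/4,T].
\]
Fix $t\in[s,T]$. After applying an element of $G$, the hypersurfaces lie in a fixed bounded set during $[t-s/4,t]$. On this interval $h$ is bounded in $C^2$ and Lipschitz in time, so $\n h$ is H\"older continuous in time by interpolation. The equation is uniformly parabolic, concave in $\n^2h$ and smooth in its other arguments, and the boundary condition is linear and oblique. For such problems, a $C^2$ bound gives a $C^{2+\beta,1+\beta/2}$ bound up to the boundary and away from the initial time, for some $\beta>0$. This is the Evans--Krylov estimate and its boundary version \cite[Chapter~14, in particular Theorem~14.22]{Lieberman}, used in the same way in \cite[Section~3.4]{MW}. Schauder estimates now bound $h(\cdot,t)$ in $C^3$. Together with $A\geq C^{-1}\s$, this proves the proposition.
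\end{proof}

\section{The flow in hyperbolic space}\label{sec:hyp}

We turn to Theorem~\ref{thm-main}(b). Now $n=2$, $E=\HH^3$, $d=3$ and $m>1$, the flow is \eqref{flow}, and $B_\tau(p)$ is a geodesic ball. The definitions of $r$, $R$ and $\zeta$ are unchanged. Let $S$ be the shape operator, with eigenvalues $\kappa_i=1/\lambda_i$, and put
\[
 \T=\kappa_1+\kappa_2,\qquad H=\lambda_1+\lambda_2,\qquad F=\log\frac fK .
\]
In particular, $K=\T/H$. Define
\[
 \J\coloneqq\frac12\int_\S\T-\int_{\wh\S}(1+f),\qquad \D\coloneqq\int_\S(f-K)F .
\]

In the Klein model, $\S$ is a Euclidean strictly convex surface in the unit ball. We denote its support function by $h$, and keep the notation $A=\n^2h+h\s$ and $X=\n h+h\nu$. With $\varrho\coloneqq\sqrt{(1-|X|^2)(1-h^2)}$, the hyperbolic second fundamental form and normal speed are $\varrho^{-1}$ times the Euclidean ones. The volume element is $(1-|x|^2)^{-2}dx$, and $K=(1-|X|^2)^2(1-h^2)^{-2}/\det A$. Hence \eqref{flow} becomes
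\begin{equation}\label{klein}
 \p_th=\varrho\log\frac{\wt f(X)\det A}{w(h)},\qquad \wt f(x)\coloneqq\frac{f(x)}{(1-|x|^2)^2},\qquad w(h)\coloneqq\frac1{(1-h^2)^2}.
\end{equation}
Let $\P\coloneqq\{h\in\B:A>0,\ \max h<1\}$, with $\Omega=\SS^2$. The local theory of Section~\ref{sec:pre} applies to \eqref{klein}. Isometries act on $\P$ by homeomorphisms, because composition and inversion are continuous on the closure of the smooth maps in $C^{2,\alpha}$.

\begin{prop}\label{prop-hyp}
With these definitions of $\J$ and $\D$, Lemmas~\ref{lem-mono}, \ref{lem-bar} and \ref{lem-energy} and Proposition~\ref{prop-cpt} remain true.
\end{prop}

\begin{proof}
\textit{Step~1. Energy and barriers.}
Under a variation with normal speed $\phi$,
\begin{equation}\label{dS}
 \p_tS=-\n^2\phi-\phi S^2+\phi\,\mathrm{Id},
\end{equation}
where in Steps 1--4 covariant derivatives are taken on $\S$. Hence $\frac{d}{dt}\int_\S\T=\int_\S(2K+2)\phi$ and $\frac d{dt}\J=\int_\S(K-f)\phi$. This proves Lemma~\ref{lem-mono}. In the Klein model, the same formula reads
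\begin{equation}\label{first-var-hyp}
 d\J(h)v=\int_{\Omega}\big(w(h)-\wt f(X)\det A\big)v\,d\s .
\end{equation}
At a farthest or nearest point from $p$, we compare $\S$ with a geodesic sphere. This shows that balls with $\tau'=\log(M\tanh^2\tau)$ are outer barriers, and that balls with $\tau'=\log(m\tanh^2\tau)$ are inner barriers. Lemma~\ref{lem-bar} follows, with $\tanh\tau_1=M^{-1/2}$ and $\tanh\tau_2=m^{-1/2}$.

Suppose that $R\leq R_0$, and center the Klein model at a point of $\wh\S$. Then the hyperbolic and Euclidean metrics, principal radii, and inner and outer radii are comparable, with constants depending on $R_0$. So Lemma~\ref{lem-rad} holds with $C=C(R_0)$. The Euclidean total mean curvature is $2\int_\Omega h\,d\s$, which gives the first part of Lemma~\ref{lem-energy}(1). The second part follows from
\[
 \J(B_\tau(p))\leq4\pi\int_0^\tau(\cosh^2s-m\sinh^2s)\,ds .
\]

\smallskip
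\noindent\textit{Step~2. Small dissipation.}
Let $\eps\coloneqq\int_\S|f-K|$. By \eqref{elem} with $x=-F$, we have $\eps\leq\eta M|\S|+C_\eta\D$. The Gauss--Bonnet formula $\int_\S(K-1)=4\pi$ gives
\begin{equation}\label{GB}
 (m-1)|\S|-\eps\leq4\pi\leq M|\S|+\eps .
\end{equation}
Taking $\eta M=(m-1)/2$, we see that $|\S|\leq C$ when $\D\leq1$. Since $\eta$ is arbitrary, $\eps\to0$ as $\D\to0$.

We now use an integral form of the Bonnet--Myers argument; compare \cite{Aubry}. Let $\omega=\sqrt{m-1}$ and $L=\pi/\omega$. In intrinsic polar coordinates about $x\in\S$, write the area element as $y\,ds\,d\varphi$. Before the cut distance $s_0(\varphi)$, we have $y\geq0$ and
\[
 y''+\omega^2y=(m-K)y\leq|f-K|y .
\]
For $0\leq a\leq s_0-L$, multiply by $\sin\omega(s-a)$ and integrate over $[a,a+L]$. This gives
\[
 \omega\big(y(a)+y(a+L)\big)\leq\int_a^{a+L}|f-K|y\,ds .
\]
Integrating in $a$ and $\varphi$, we find that the points at intrinsic distance more than $L$ from $x$ have total area at most $L\eps/\omega$. If the intrinsic diameter exceeded $2L$, two such sets would cover $\S$, and so $|\S|\leq2L\eps/\omega$. For small $\eps$ this contradicts \eqref{GB}. Thus $R\leq2L$ when $\D$ is small, which is Lemma~\ref{lem-energy}(2).

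\smallskip
\noindent\textit{Step~3. Principal radii.}
We prove Proposition~\ref{prop-H}. Let $\L=\p_t-(S^{-1})^{ij}\n_{ij}$, and diagonalize $S$ at a point. The Gauss and Codazzi equations give
\[
 \n_{kk}S_{ii}-\n_{ii}S_{kk}=(\kappa_i\kappa_k-1)(\kappa_i-\kappa_k).
\]
Together with \eqref{dS} for $\phi=F$, this yields, for each $i$,
\[
 \L S^i_i=-\sum_{j,k}\lambda_j\lambda_kS_{ijk}^2-\n_{ii}\psi-2\kappa_i^2+\kappa_i(\T+H)-2-F(\kappa_i^2-1).
\]
Put $Q\coloneqq\sum_{i,j,k}\lambda_i^2\lambda_j\lambda_kS_{ijk}^2$. Since $\L H=-\sum_i\lambda_i^2\L S^i_i-2Q$, we obtain
\[
 \L H=-Q+\sum_i\lambda_i^2\n_{ii}\psi+4-H(\T+H)+2|\lambda|^2+F(2-|\lambda|^2).
\]
We have $\n_{ii}\psi\leq C(1+\kappa_i)$. Also $-F\leq\log(\T/H)\leq\T/(2H)$, so $-F|\lambda|^2\leq\T H/2$. Finally, $H_k=-\sum_i\lambda_i^2S_{iik}$, and the Cauchy--Schwarz inequality gives $\sum_k\lambda_kH_k^2\leq HQ$. Hence, where $H\geq1$,
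\[
 \L\log H\leq-\tfrac12\T+C_1H+2|F| .
\]
Let $\wh\S_t\subset B_{R_1}(p)$, $\Phi\coloneqq\cosh\dist(p,\cdot)$ and $u\coloneqq\p_\nu\Phi$. Then $\n_{ij}\Phi=\Phi\delta_{ij}-uS_{ij}$, so
\[
 \L\Phi=(F+2)u-\Phi H\leq C(1+|F|)-H .
\]
At a maximum of $\log(tH)+(C_1+1)\Phi$ with $H\geq1$, we get $0\leq t^{-1}-\frac12\T-H+C(1+|F|)$. As after \eqref{LP}, this gives $tH\leq C(R_0)$.

\smallskip
\noindent\textit{Step~4. Gauss curvature.}
We prove Proposition~\ref{prop-K}. Let $B_\rho(p)\subset\wh\S_t$, and define $\Phi$ and $u$ with this center. Since $u$ is the hyperbolic sine of the distance from $p$ to the tangent plane, $u\geq\sinh\rho\eqqcolon2\eps_0$. From \eqref{dS}, $\n_iu=S_{ij}\Phi_j$ and $\p_tu=F\Phi-\<\n F,\n\Phi\>$, we obtain
\[
 \L F=F(\T-H+\p_\nu\psi),\qquad \L u=(F-2)\Phi-\<\n\psi,\n\Phi\>+u\T .
\]
For $W=-F/(u-\eps_0)$, these give $0\leq t^{-1}+C(1+W)-C^{-1}\T$ at a positive maximum of $tW$. As after \eqref{tso}, it follows that $t\log K\leq C(R_0,\rho)$.

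\smallskip
\noindent\textit{Step~5. Regularity.}
Steps 1, 3 and 4 give two-sided bounds for the principal curvatures, exactly as in the proof of Proposition~\ref{prop-cpt}. After applying an element of $G$, equation \eqref{klein} is uniformly parabolic, concave in $\n^2h$ and smooth in its other arguments. The rest of that proof applies without change.
\end{proof}

\section{The critical scaling of initial data}\label{sec:crit}

From now on, the three settings are treated together. In all of them, $\P$ carries a continuous $G$-equivariant local semiflow for which Lemmas~\ref{lem-mono}, \ref{lem-bar} and \ref{lem-energy} and Proposition~\ref{prop-cpt} hold.

\begin{lem}\label{lem-ext}
If a solution has finite maximal time $T$, then $\liminf_{t\to T}R(t)=0$ and $\lim_{t\to T}\J(\S_t)=0$. In particular, $\J\geq0$ along it.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-bar}(1), $R$ is bounded above on $[0,T)$. If it had a positive lower bound, then $\S_t\in G\mathcal K$ for $t\geq T/2$, with $\mathcal K$ compact. The existence time has a positive lower bound on $G\mathcal K$, so the solution would extend past $T$. Hence $\liminf R=0$. The assertions on $\J$ follow from monotonicity and Lemma~\ref{lem-energy}(1).
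\end{proof}

For $z=(p,\tau)\in E\times(0,\infty)$, let $\S^z_t$ be the solution with $\wh\S^z_0=B_\tau(p)$. Define the extinction set and the set of critical dilations by
\[
 \E\coloneqq\{z:\S^z_t\text{ has finite maximal time}\},\qquad\Gamma\coloneqq\p\E .
\]
Both are invariant under the action of $G$ on the first factor.

\begin{thm}\label{thm-crit}
The set $\E$ is open, it contains $\{\tau<\tau_1\}$, and it does not meet $\{\tau\geq\tau_2\}$. In particular, $\Gamma/G$ is non-empty and compact. There is $C_0$ such that, for every $z\in\Gamma$, the solution $\S^z_t$ exists for all time and
\begin{equation}\label{crit-bounds}
 R(t)\geq\tau_1,\qquad0\leq\J(\S^z_t)\leq C_0\qquad\text{for all }t\geq0 .
\end{equation}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem-bar}(3) and \ref{lem-ext}, $z\in\E$ if and only if $R(t)<\tau_1$ at some time. This condition is open, and it holds for $\tau<\tau_1$. By Lemma~\ref{lem-bar}(4), it fails for $\tau\geq\tau_2$. Thus $\Gamma$ is a non-empty closed subset of $E\times[\tau_1,\tau_2]$.

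If $z\in\Gamma$, then $z\notin\E$, so the solution is global and $R(t)\geq\tau_1$. Choose $z_j\in\E$ with $z_j\to z$. For fixed $t$, continuous dependence and Lemma~\ref{lem-ext} give $\J(\S^z_t)=\lim\J(\S^{z_j}_t)\geq0$. The upper bound follows from monotonicity and the compactness of $\Gamma/G$.
\end{proof}

We do not need the critical scale to be unique, or continuous in $p$. The following property takes the place of both.

\begin{lem}\label{lem-onto}
Every continuous $G$-equivariant map $Y:\Gamma\to E$ is surjective.
\end{lem}

\begin{proof}
The function $\dist(Y(p,\tau),p)$ is continuous and $G$-invariant, so it is smaller than some constant $L$. Fix $y\in E$, and identify $E$ with $\RR^d$ by normal coordinates at $y$. If $(p,\tau)\in\Gamma$ and $|p|=L$, then $Y(p,\tau)$ is closer to $p$ than $y$ is. By the Euclidean or hyperbolic law of cosines,
\begin{equation}\label{acute}
 \<Y(p,\tau),p\>>0 .
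\end{equation}
Extend $Y$ continuously to the cylinder $\mathcal Z=\{|p|\leq L\}\times[\tau_1/2,2\tau_2]$. Let $\phi=-\dist(\cdot,\Gamma)$ on $\E$, and $\phi=\dist(\cdot,\Gamma)$ elsewhere. Then $\phi$ is continuous and vanishes exactly on $\Gamma$. It is negative on the bottom of $\mathcal Z$ and positive on the top.

By \eqref{acute}, the linear homotopy from $(Y,\phi)$ to $(p,\phi)$ has no zero on $\p\mathcal Z$. By the signs of $\phi$, the same is true of the linear homotopy from $(p,\phi)$ to $(p,\tau-\tau_1)$. So $(Y,\phi)$ has Brouwer degree one, and it vanishes at some $z\in\mathcal Z$. This means that $z\in\Gamma$ and $Y(z)=y$.
\end{proof}

The next lemma is a Palais--Smale condition along the flow.

\begin{lem}\label{lem-PS}
Let $\U\subset\P$ be a $G$-invariant open set containing $\mathcal S$, and let $\rho>0$. There is $\eta>0$ such that every solution on $[0,1]$ with $R(t)\geq\rho$ and $\S_1\notin\U$ satisfies
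\[
 \J(\S_0)-\J(\S_1)\geq\eta .
\]
\end{lem}

\begin{proof}
Otherwise there are such solutions $\S^j_t$ with $\int_0^1\D\,dt\to0$. For large $j$, we have $\D\leq\delta_*$ at some time in $(0,1/4)$. By Lemmas~\ref{lem-energy}(2) and \ref{lem-bar}(1), $R$ is then uniformly bounded on $[1/4,1]$. By Proposition~\ref{prop-cpt}, after applying elements of $G$ and passing to a subsequence, $\S^j_{1/2}$ converges in $\P$ to some $\S$. By continuous dependence, $\J$ is constant for a short time along the flow from $\S$. Hence $\S\in\mathcal S$, and continuous dependence gives $\S^j_1\to\S\in\U$. This is a contradiction.
\end{proof}

\section{Multiplicity of solutions}\label{sec:mult}

We may assume that $\mathcal S/G$ is finite, since otherwise there is nothing to prove. The values of $\J$ on $\mathcal S$ are called critical, and all other numbers are called regular.

\subsection{The Lusternik--Schnirelmann bound}

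\begin{prop}\label{prop-LS}
If $\mathcal S/G$ is finite, then $\J$ has at least $d+1$ critical values.
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be the critical values, where $k=0$ is allowed. The group $G$ acts freely and properly discontinuously on $E$, and $\zeta$ is equivariant. Hence distinct elements of $\mathcal S$ are at Hausdorff distance bounded below. For $\S\in\mathcal S$, let $\U_\S\subset\P$ be the open Hausdorff ball about $\S$ of a fixed radius, so small that these balls are disjoint. Let $\U$ be their union.

Apply Lemma~\ref{lem-PS} with $\rho=\tau_1$ to $\U$, obtaining $\eta$. Then apply it to
\[
 \U'\coloneqq\{\S:|\J(\S)-\gamma_j|<\eta/3\text{ for some }j\},
\]
obtaining $\eta'$. Fix an integer $T>C_0/\eta'$. By \eqref{crit-bounds}, for $z\in\Gamma$ and $t\geq0$, at least one of $\S^z_{t+1},\dots,\S^z_{t+T}$ lies in $\U'$. In particular, $k\geq1$.

Put $t_i=i(T+1)$. We claim that the $G$-invariant open sets
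\[
 \Gamma_i\coloneqq\{z\in\Gamma:\S^z_{t_i}\in\U\},\qquad1\leq i\leq k,
\]
cover $\Gamma$. Suppose that $z$ lies in none of them, and write $\J(t)=\J(\S^z_t)$. For $1\leq i\leq k+1$, choose $s_i\in[t_{i-1}+1,t_i-1]$ and $j(i)$ with $|\J(s_i)-\gamma_{j(i)}|<\eta/3$. For $i\leq k$, Lemma~\ref{lem-PS} gives
\[
 \J(s_{i+1})\leq\J(t_i)\leq\J(t_i-1)-\eta\leq\J(s_i)-\eta ,
\]
and so $\gamma_{j(i+1)}<\gamma_{j(i)}$. This produces $k+1$ distinct critical values, which is impossible. The claim follows.

For $z\in\Gamma_i$, set $y_i(z)\coloneqq\zeta(\S)$, where $\S\in\mathcal S$ is determined by $\S^z_{t_i}\in\U_\S$. The map $y_i$ is locally constant and equivariant, and it takes countably many values. Since $\Gamma/G$ is compact, there is a $G$-invariant partition of unity $\{\chi_i\}$ subordinate to $\{\Gamma_i\}$. Define
\[
 Y(z)\coloneqq\sum_{i=1}^k\chi_i(z)y_i(z).
\]
In the hyperbolic case, the sum is taken in the hyperboloid model and then rescaled to lie on $\HH^3$. The map $Y:\Gamma\to E$ is continuous and equivariant. Its image lies in a countable union of geodesic simplices with at most $k$ vertices. If $k\leq d$, this union has measure zero, contrary to Lemma~\ref{lem-onto}. Hence $k\geq d+1$.
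\end{proof}

\subsection{The Morse bound}
All homology groups have coefficients in $\ZZ_2$. We first describe $\J$ near a non-degenerate solution.

\begin{lem}\label{lem-local}
Let $h_*\in\mathcal S$ be non-degenerate, and let $\gamma=\J(h_*)$. There are arbitrarily small open neighborhoods $\mathcal O$ of $h_*$ in $\P$ such that, for all sufficiently small $\eps>0$,
\[
 \dim H_*\big(\mathcal O\cap\{\J<\gamma+\eps\},\ \mathcal O\cap\{\J<\gamma-\eps\}\big)=1 .
\]
\end{lem}

\begin{proof}
By \eqref{first-var} and \eqref{first-var-hyp}, the $L^2$ gradient of $\J$ is $\mathcal G(h)=w(h)-\wt f(X)\det A$, where $w=1$ and $\wt f=f$ in the Euclidean settings. The cofactor matrix $U=(\det A)A^{-1}$ is divergence free, and therefore
\[
 \mathcal G'(h)v=-\n_i(\wt fU^{ij}v_j)-bv,\qquad b\coloneqq\wt f\tr U+\det A\,\<D\wt f,\nu\>-w'(h).
\]
On $\p\Omega$, $\mu$ is an eigenvector of $U$. Integration by parts gives
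\begin{equation}\label{second-var}
 d^2\J(h)(v,v)=\int_\Omega\big(\wt fU^{ij}v_iv_j-bv^2\big)d\s-\cot\theta\int_{\p\Omega}\wt fU^{nn}v^2 .
\end{equation}
This holds first for smooth $h$ and $v$, and then by density for $h\in\P$ and $v\in\B$.

With the Robin condition, $\mathcal G'(h_*)$ is elliptic and self-adjoint, and it is invertible by non-degeneracy. Let $V^-$ be the finite dimensional span of its negative eigenspaces, and let $V^+$ be the $L^2$-orthogonal complement of $V^-$ in $\B$. Then $d^2\J(h_*)(v,v)\geq C^{-1}\|v\|_{H^1}^2$ on $V^+$. The coefficients in \eqref{second-var} depend continuously on $h\in C^2$. So $d^2\J(h)$ is positive on $V^+$ for all $h$ near $h_*$.

By the implicit function theorem in $C^{2,\alpha}$, there are an open ball $O\subset V^-$ about $0$ and a smooth map $\varphi$ on $O$, with values orthogonal to $V^-$, such that
\[
 \varphi(0)=0,\qquad d\varphi(0)=0,\qquad\mathcal G(h_*+\xi+\varphi(\xi))\in V^- .
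\]
Each $\varphi(\xi)$ is smooth by elliptic regularity, and so it lies in $V^+$. After shrinking $O$, the function $j(\xi)=\J(h_*+\xi+\varphi(\xi))$ is uniformly concave on $O$, with maximum $\gamma$ at $0$. For small $\delta>0$, put
\[
 \mathcal O\coloneqq\{h_*+\xi+\varphi(\xi)+v:\ \xi\in O,\ v\in V^+,\ \|v\|_{\B}<\delta\}.
\]
For fixed $\xi$, the functional $\J$ is convex in $v$ and critical at $v=0$. So contracting $v$ to $0$ does not increase $\J$, and it deforms the pair in the statement onto $(O,O\setminus\{j\geq\gamma-\eps\})$. For small $\eps$, the removed set is a non-empty compact convex subset of $O$. The homology of this pair is therefore one-dimensional.
\end{proof}

\begin{prop}\label{prop-Morse}
If $\mathcal S/G$ is finite and all solutions are non-degenerate, then $\#(\mathcal S/G)\geq b(N)$.
\end{prop}

\begin{proof}
Let $\Q=\P/G$ and $\Q^a=\{\J<a\}\subset\Q$. Since $\zeta$ is continuous and equivariant, $\P\to\Q$ is a covering, and $\zeta$ descends to a map $\Q\to N$.

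\smallskip
\noindent\textit{Step~1. A lower bound for the homology.}
By Lemma~\ref{lem-energy}(1), there are $\rho>0$ and a regular value $a>0$ such that $\J>a$ whenever $\rho/2\leq R\leq\rho$. By the same lemma, there are $\tau'<\rho/2$ and $\tau''>\rho$ such that $\J(B_\tau(p))<a$ for $\tau\in\{\tau',\tau''\}$ and all $p$. Let $I=[\tau',\tau'']$, and let $a^*>a$ be a regular value larger than $\J(B_\tau(p))$ for all $(p,\tau)\in E\times I$.

Choose a continuous function $\chi:(0,\infty)\to I$ which equals $\tau'$ on $(0,\rho/2]$ and $\tau''$ on $[\rho,\infty)$. We have maps of pairs
\[
 (N\times I,N\times\p I)\longrightarrow(\Q^{a^*},\Q^a)\longrightarrow(N\times I,N\times\p I),
\]
given by $(p,\tau)\mapsto B_\tau(p)$ and by $\S\mapsto(\zeta(\S),\chi(R))$. Their composition is $(p,\tau)\mapsto(p,\chi(\tau))$, which is homotopic to the identity as a map of pairs. Hence
\begin{equation}\label{lower}
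 \dim H_*(\Q^{a^*},\Q^a)\geq b(N).
\end{equation}

\smallskip
\noindent\textit{Step~2. The stopped flow.}
Fix a regular value $a_0\in(0,a)$, and stop each solution at the first time when $\J\leq a_0$. By Lemma~\ref{lem-ext}, a solution is either global or stopped before its maximal time. Since $a_0$ is regular, $\J$ decreases strictly across this level. So the stopping time is a continuous function with values in $[0,\infty]$. We obtain a continuous deformation $\Psi_t$ of $\Q$, for $t\geq0$, which does not increase $\J$. Before the stopping time, Lemma~\ref{lem-energy}(1) gives $R\geq\rho_0$ for a fixed $\rho_0>0$. We apply Lemma~\ref{lem-PS} with this $\rho_0$.

Suppose that $[a',a'']\subset[a,a^*]$ contains no critical value. Take $\U=\{\J\notin[a',a'']\}$ in Lemma~\ref{lem-PS}. Then $\Psi_T(\Q^{a''})\subset\Q^{a'}$ for large $T$, and so
\begin{equation}\label{regular}
 H_*(\Q^{a''},\Q^{a'})=0 .
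\end{equation}

\smallskip
\noindent\textit{Step~3. Critical levels.}
Let $\gamma\in(a,a^*)$ be a critical value, attained at $k$ points of $\mathcal S/G$. Choose neighborhoods of these points as in Lemma~\ref{lem-local}, so small that they embed in $\Q$ as disjoint sets $\mathcal O_1,\dots,\mathcal O_k$. Let $\delta>0$ be smaller than the distance from $\gamma$ to $a$, to $a^*$ and to the other critical values. Apply Lemma~\ref{lem-PS} to the preimage in $\P$ of $\bigcup_i\mathcal O_i\cup\{|\J-\gamma|>\delta\}$, obtaining $\eta$. For $0<\eps<\min\{\delta,\eta/2\}$, it follows that
\[
 \Psi_1(\Q^{\gamma+\eps})\subset\mathcal V\coloneqq\Q^{\gamma-\eps}\cup\bigcup_i\big(\mathcal O_i\cap\Q^{\gamma+\eps}\big).
\]
Thus the identity of $(\Q^{\gamma+\eps},\Q^{\gamma-\eps})$ is homotopic to a map which factors through $(\mathcal V,\Q^{\gamma-\eps})$. By excision and Lemma~\ref{lem-local}, for small $\eps$,
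\begin{equation}\label{critical}
 \dim H_*(\Q^{\gamma+\eps},\Q^{\gamma-\eps})\leq\dim H_*(\mathcal V,\Q^{\gamma-\eps})=k .
\end{equation}
The dimension of relative homology is subadditive for triples. So \eqref{regular} and \eqref{critical} give $\dim H_*(\Q^{a^*},\Q^a)\leq\#(\mathcal S/G)$. Together with \eqref{lower}, this proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm-main} and \ref{thm-cap}}]
The set $\mathcal S/G$ is the set of hypersurfaces to be counted. If it is infinite, all assertions hold. If it is finite, we apply Propositions~\ref{prop-LS} and \ref{prop-Morse}, with $d=n+1$ for Theorem~\ref{thm-main} and $d=n$ for Theorem~\ref{thm-cap}.
\end{proof}

\begin{rem}\label{rem-sharp}
The bound $2^{n+1}$ is attained for $G=(2\pi\ZZ)^{n+1}$ and $f=1+\eps\sum_i\cos x_i$, with $\eps>0$ small. Every solution has $\D=0$, so $\tau_1\leq R\leq R_*$, and the estimates of Section~\ref{sec:est} are uniform in $\eps$. By uniqueness in the Minkowski problem, all solutions are $C^{2,\alpha}$-close to unit spheres when $\eps$ is small.

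The kernel of $\Delta+n$ on $\SS^n$ consists of the linear functions. By the implicit function theorem, for each $p$ there are a unique small $v=O(\eps)$, orthogonal to this kernel, and a vector $\xi(p)\in\RR^{n+1}$, such that $h=1+\<p,\nu\>+v$ satisfies $f(X)\det A=1+\<\xi(p),\nu\>$. Solutions of \eqref{main-eq} correspond to zeros of $\xi$, and non-degenerate solutions to non-degenerate zeros. Multiplying by $\nu$ and integrating, we find
\[
 \frac{|\SS^n|}{n+1}\,\xi_i(p)=\int_{\wh\S}D_if\,dx=-\eps\sin p_i\int_{|x|\leq1}\cos x_1\,dx+O(\eps^2),
\]
where the error is measured in $C^1$ with respect to $p$. Hence $\xi$ has exactly $2^{n+1}$ zeros modulo $G$, and all of them are non-degenerate.
\end{rem}

\end{document}
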